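\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newenvironment{defi}{\begin{definition}\rm}{\end{definition}}
\newtheorem{remarque}[theo]{Remark}
\newenvironment{remark}{\begin{remarque}\rm}{\end{remarque}}
\newtheorem{nota}[theo]{Notation}
\newenvironment{notation}{\begin{nota}\rm}{\end{nota}}
\newenvironment{demonstration}[1][Proof.]{\par\medskip\noindent\textit{#1} }{\hfill$\Box$\par\medskip}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ai}{\mathrm{a.i.}}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}

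\title{Pre-logarithms for Hardy type derivations by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K=\R((\Gamma))$ be a generalized series field with a Hardy type series derivation. Kuhlmann and Matusinski gave two conditions under which the logarithmic derivatives of monomials integrate to a pre-logarithm that respects infinite products. We give a short, self-contained proof. A single long division, carried out with vector coefficients, yields the integrals together with their summability. We also correct the statement: a sign condition has to be added, and the two conditions are not necessary. The remainder of the division gives the exact criterion. Finally, we shorten the proof that the derivation extends to the exponential closure $\K^{\rm EL}$.
\end{abstract}

Keywords: generalized series field, Hardy type derivation, pre-logarithm, summable family, exponential closure.

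Classification msc2020: primary 12J10, 12J15; secondary 12H05.

\tableofcontents

\section{Introduction}

Let $\K=\R((\Gamma))$ be a field of generalized series, whose monomials are formal products $\alpha=\prod\phi^{\alpha_\phi}$ over a chain $\Phi$ of fundamental monomials. Suppose that $\K$ carries a derivation which obeys the asymptotic rules of a Hardy field. A compatible logarithm must send $\alpha$ to an integral of $\alpha'/\alpha$. Three things then need proof: the integrals $l(\phi)$ of the $\phi'/\phi$ exist, they can be taken purely infinite, and the sums $\sum\alpha_\phi l(\phi)$ make sense. This is the subject of the main theorem of Kuhlmann and Matusinski \cite[Theorem 4.10]{KM11}; see also the survey \cite{Mat12}.

\mn In \cite{KM11}, the three points are treated separately. Existence comes from an explicit form of Rosenlicht's asymptotic integration \cite{Ros83} and from a theorem of F.-V. Kuhlmann on spherically complete spaces \cite{Kuh11}. Pure infiniteness comes from a study of leading fundamental monomials and exponents, and summability from a Ramsey type criterion developed in \cite{KM12}. The last point is delicate because of cancellations: the series $\sum n!\,e^x/x^{n+1}$ has infinitely many terms and its derivative has one. The general tool available today for this difficulty is van der Hoeven's theorem on the Neumann series of a contracting strongly linear operator \cite{vdH01}, \cite[Corollary 1.4]{ADH05}. Its recent proof in \cite[Section 1]{ADH26} uses a minimal bad sequence of paths.

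\mn Here the three points are settled together. Let $U$ be the set of monomials that strictly dominate some $\phi'/\phi$. These are exactly the leading monomials of the derivatives of infinite monomials (Lemma \ref{lem:U}). So we can remove leading terms from a series $a$, as in a long division, until $a=Q(a)'+R(a)$ with $Q(a)$ purely infinite and no monomial of $R(a)$ in $U$. Now \emph{a summable family indexed by $I$ is the same thing as one series with coefficients in $\bigoplus_I\R$}. Dividing that one series shows that $Q$ respects infinite sums (Lemma \ref{lem:div}). The pre-logarithm is then $l(\alpha)=Q(\alpha'/\alpha)$ (Theorem \ref{theo:main}). None of the results quoted above is invoked, and no subsequence is extracted.

Two ingredients are borrowed, and reproved. The formula in Lemma \ref{lem:U} goes back to Rosenlicht (compare \cite[Lemma 4.7]{KM11}). Transfinite integration, one term at a time, is classical; it is used for instance in \cite{BM18}. The simplification comes from stopping the process at the edge of $U$, and from running it with vector coefficients.

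\mn The statement of \cite[Theorem 4.10]{KM11} is an equivalence, and each direction needs a correction. Its two conditions yield all the properties claimed for $l$, except that $l$ may fail to preserve the order. The missing sign condition is automatic when all $\phi'$ are positive, as in Hardy fields and H-fields. The necessity of the two conditions, for which no argument is given in \cite{KM11}, is false in general. Corollary \ref{coro:converse} gives the correct converse, and Section \ref{sect:ex} contains the counterexamples. In Section \ref{sect:EL}, we give a short proof of the other principal result of that paper, the extension of the derivation to the exponential closure \cite[Theorem 6.2]{KM11}.

\section{Preliminaries.}

Our terminology is that of \cite{KM11,KM12}.

\subsection{Monomials and series.}

Let $(\Phi,\preccurlyeq)$ be a chain. The \textbf{Hahn group} $\mathbf{H}(\Phi)$ consists of the products $\alpha=\prod\phi^{\alpha_\phi}$, $\alpha_\phi\in\R$, for which $\supp\alpha:=\{\phi\mid\alpha_\phi\neq0\}$ is anti-well-ordered. For $\alpha\neq1$, put $\LF(\alpha):=\max\supp\alpha$. The order is given by: $\alpha\succ1$ when the exponent of $\LF(\alpha)$ is positive. We fix a subgroup $\Gamma$ with $\Phi\subset\Gamma\subset\mathbf{H}(\Phi)$.

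\sn The elements of $\K=\R((\Gamma))$ are the series $a=\sum a_\alpha\alpha$ whose support $\Supp a\subset\Gamma$ is anti-well-ordered. A nonzero $a$ has a \textbf{leading monomial} $\LM(a):=\max\Supp a$ and a corresponding \textbf{leading term} $\LT(a)$, whose coefficient gives the sign of $a$. The relations $\prec$, $\preccurlyeq$, $\asymp$ compare leading monomials, with $0$ below all monomials, and $\sim$ means equality of leading terms. Put $|a|:=\max\{\LM(a),\LM(a)^{-1}\}$. Two series $a,b\not\asymp1$ are \textbf{comparable} if each of $|a|,|b|$ is bounded by a power of the other, that is, if $\LF(|a|)=\LF(|b|)$. We write $\K^{\succ1}$ for the space of \textbf{purely infinite} series, those with support in $\Gamma^{\succ1}$.

\begin{defi}\label{defi:summ}
A family $(a_i)_{i\in I}$ in $\K$ is \textbf{summable} if $\bigcup_i\Supp a_i$ is anti-well-ordered and each monomial occurs in only finitely many $a_i$. Its sum is computed coefficientwise.
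\end{defi}

We use the facts on which the field structure of $\K$ rests \cite{Neu49}: summable families may be regrouped and multiplied term by term, and $(\epsilon^n)_{n\in\mathbb{N}}$ is summable for $\epsilon\prec1$.

\subsection{Derivations.}

\begin{defi}
Let $d:a\mapsto a'$ be a derivation on $\K$, and write $a^\dagger:=a'/a$. It is a \textbf{series derivation} if the following sums exist and satisfy:
\begin{description}
\item[(D1)] $\alpha^\dagger=\sum_{\phi\in\supp\alpha}\alpha_\phi\phi^\dagger$ for all $\alpha\in\Gamma$;
\item[(D2)] $a'=\sum_{\alpha\in\Supp a}a_\alpha\alpha'$ for all $a\in\K$.
\end{description}
It is \textbf{strongly linear} if (D2) holds. It is of \textbf{Hardy type} if:
\begin{description}
\item[(HD1)] its kernel is $\R$;
\item[(HD2)] $a\preccurlyeq b\Leftrightarrow a'\preccurlyeq b'$, for nonzero $a,b\not\asymp1$;
\item[(HD3)] $|a|\succ|b|\succ1$ implies $a^\dagger\succcurlyeq b^\dagger$, with $a^\dagger\asymp b^\dagger$ exactly when $a,b$ are comparable.
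\end{description}
\end{defi}

A strongly linear $d$ \textbf{respects sums}: if $(a_i)$ is summable, then so is $(a_i')$, and $(\sum a_i)'=\sum a_i'$. Indeed, (D2) applied to a series with support $\bigcup_i\Supp a_i$ shows that $(a_{i,\alpha}\alpha')_{i,\alpha}$ is summable, and we may group its terms by $i$ or by $\alpha$. If $d$ is also of Hardy type, the monomials other than $1$ have nonzero derivatives, ordered as the monomials are. So (D2) gives
\begin{equation}\label{eq:LT}
a'\sim\LT(a)'\qquad\text{for } 0\neq a\not\asymp1.
\end{equation}

\subsection{Pre-logarithms.}

\begin{defi}
A \textbf{pre-logarithmic section} is an embedding of ordered groups $l:(\Gamma,\cdot)\to(\K^{\succ1},+)$. It induces a \textbf{pre-logarithm} on $\K_{>0}$:
\[l\big(c\alpha(1+\epsilon)\big):=\log c+l(\alpha)+\sum_{n\geq1}(-1)^{n-1}\frac{\epsilon^n}{n}\qquad(c\in\R_{>0},\ \alpha\in\Gamma,\ \epsilon\prec1).\]
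We call $l$ and $d$ \textbf{compatible} if $l(a)'=a^\dagger$ for all $a>0$. For a map $l:\Gamma\to\K^{\succ1}$, being a \textbf{series morphism} and satisfying the \textbf{growth axiom} mean respectively:
\begin{description}
\item[(L)] $l(\alpha)=\sum_{\phi\in\supp\alpha}\alpha_\phi l(\phi)$ for all $\alpha\in\Gamma$, the family being summable;
\item[(GA)] $l(\alpha)\prec\alpha$ for all $\alpha\in\Gamma^{\succ1}$.
\end{description}
\end{defi}

If $d$ is strongly linear, the derivative of the above series in $\epsilon$ is $\epsilon'\sum_{n\geq0}(-\epsilon)^n=(1+\epsilon)^\dagger$. Compatibility then reduces to
\begin{equation}\label{eq:comp}
l(\alpha)'=\alpha^\dagger\qquad\text{for all }\alpha\in\Gamma.
\end{equation}

\section{Pre-logarithms and division for Hardy type derivations.}

\textit{In this section, $d$ is a Hardy type series derivation on $\K$.}

\subsection{Integration with remainder.}

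\begin{notation}
Put $\theta^{(\phi)}:=\LM(\phi^\dagger)$, and let $\hat\theta$ be the greatest lower bound of these monomials in $\Gamma$, if there is one. Put
\[U:=\{\tau\in\Gamma\mid\tau\succ\theta^{(\phi)}\text{ for some }\phi\in\Phi\}.\]
This set is closed upwards and does not contain $\hat\theta$. Given $a\neq0$, by (HD2) there is at most one term $c\mu$ ($c\in\R^*$, $\mu\in\Gamma$) with $(c\mu)'\sim a$. When it exists, it is the \textbf{monomial asymptotic integral} $\ai(a)$. A condition on $\ai(a)$ is understood to include its existence.
\end{notation}

\begin{lemma}\label{lem:U}
The map $\mu\mapsto\LM(\mu')$ is an increasing bijection from $\Gamma^{\succ1}$ onto $U$.
\end{lemma}

\begin{demonstration}
It is strictly increasing by (HD2). Its values lie in $U$, since $\mu'\succ\mu^\dagger\asymp\theta^{(\LF(\mu))}$ by (HD3). Given a monomial $\tau\succ\theta^{(\phi)}$, put
\[\lambda:=\min\{\phi,\tau/\theta^{(\phi)}\}\succ1,\qquad\beta:=\LM(\tau/\lambda^\dagger).\]
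By (HD3), $\lambda'\preccurlyeq\lambda\theta^{(\phi)}\preccurlyeq\tau$. Hence $\beta\succcurlyeq\lambda$, and so $\epsilon:=\LM(\lambda^\dagger/\beta^\dagger)\preccurlyeq1$. We have $\epsilon'\prec\lambda^\dagger$. This is clear if $\epsilon=1$, and otherwise (HD2) applied to $\epsilon/\lambda\prec1/\lambda$ gives $\epsilon'-\epsilon\lambda^\dagger\prec\lambda^\dagger$. Thus $\mu:=\beta\epsilon$ satisfies
\[\mu'=\beta(\epsilon\beta^\dagger+\epsilon')\asymp\beta\lambda^\dagger\asymp\tau.\]
In particular $\mu\neq1$ and $\mu'\succcurlyeq\lambda'$, so $\mu\succcurlyeq\lambda\succ1$.
\end{demonstration}

\begin{lemma}\label{lem:div}
Every $a\in\K$ has a unique decomposition
\[a=Q(a)'+R(a),\qquad Q(a)\in\K^{\succ1},\qquad U\cap\Supp R(a)=\emptyset.\]
The maps $Q$ and $R$ are $\R$-linear and respect sums.
\end{lemma}

\begin{demonstration}
If $0\neq y\in\K^{\succ1}$, then $\LM(y')\in U$ by (\ref{eq:LT}) and Lemma \ref{lem:U}. This gives uniqueness.

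\sn We prove existence for a whole summable family $\mathbf{a}=(a_i)_{i\in I}$ at once. Let $V:=\bigoplus_I\R$. By Definition \ref{defi:summ}, the summable families $\mathbf{y}=(y_i)_{i\in I}$ are exactly the series $\sum_\alpha\mathbf{y}_\alpha\alpha$ with anti-well-ordered support and coefficients $\mathbf{y}_\alpha=(y_{i,\alpha})_i$ in $V$. We use $\LM$, $\LT$ and $\prec$ for such series too. The family $\mathbf{y}':=(y_i')_i$ is again such a series, equal to $\sum\mathbf{y}_\alpha\alpha'$. So, as in (\ref{eq:LT}),
\begin{equation}\label{eq:LTV}
\LT(\mathbf{y})=v\mu\ \text{ with }\mu\succ1\quad\Longrightarrow\quad\LT(\mathbf{y}')=v\LT(\mu').
\end{equation}
By transfinite recursion, we choose nonzero vectors $v_\xi\in V$ and strictly decreasing monomials $\mu_\xi\succ1$. At stage $\xi$, put
\[\mathbf{y}^{(\xi)}:=\sum_{\eta<\xi}v_\eta\mu_\eta,\qquad\mathbf{r}^{(\xi)}:=\mathbf{a}-(\mathbf{y}^{(\xi)})'.\]
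If $\mathbf{r}^{(\xi)}$ has no monomial in $U$, stop. Otherwise $\LM(\mathbf{r}^{(\xi)})\in U$, and Lemma \ref{lem:U} provides $\mu_\xi\succ1$ and $v_\xi\neq0$ with $v_\xi\LT(\mu_\xi')=\LT(\mathbf{r}^{(\xi)})$. We check that $\mu_\xi\prec\mu_\eta$ for $\eta<\xi$. The leading term of $\mathbf{y}^{(\xi)}-\mathbf{y}^{(\eta)}$ is $v_\eta\mu_\eta$, so by (\ref{eq:LTV}) its derivative has the same leading term as $\mathbf{r}^{(\eta)}$. Hence
\[\mathbf{r}^{(\xi)}=\mathbf{r}^{(\eta)}-(\mathbf{y}^{(\xi)}-\mathbf{y}^{(\eta)})'\prec\mathbf{r}^{(\eta)},\]
which means that $\mu_\xi'\prec\mu_\eta'$, and so $\mu_\xi\prec\mu_\eta$.

\sn Since $\Gamma$ is a set, the recursion stops. We obtain summable families $(y_i)$ and $(r_i)$ with $a_i=y_i'+r_i$, each $y_i$ purely infinite, and each $r_i$ without monomials in $U$. A family with one member gives the existence of $Q$ and $R$, and uniqueness gives their linearity. In general, $\sum a_i=(\sum y_i)'+\sum r_i$ is the decomposition of $\sum a_i$, so $Q$ and $R$ respect sums.
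\end{demonstration}

\subsection{Constructing the pre-logarithm as a quotient.}

Conditions 1 and 2 below are those of \cite[Theorem 4.10]{KM11}.

\begin{theo}\label{theo:main}
Let $d$ be a Hardy type series derivation on $\K$. Assume that for all $\phi\in\Phi$ and all $\tau\in\Supp\phi^\dagger$:
\begin{enumerate}
\item $\tau\neq\hat\theta$;
\item $\ai(\tau)\succ1$.
\end{enumerate}
Then exactly one map $l:\Gamma\to\K^{\succ1}$ satisfies (\ref{eq:comp}). It is an injective series morphism and satisfies (GA). It preserves the order, and so is the unique pre-logarithmic section compatible with $d$, if and only if:
\begin{description}
\item[(S)] $\ai(\phi^\dagger)>0$ for all $\phi\in\Phi$.
\end{description}
Condition (S) is automatic if $\phi'>0$ for all $\phi\in\Phi$.
\end{theo}

\begin{demonstration}
By Lemma \ref{lem:U}, Conditions 1 and 2 together say that $\Supp\phi^\dagger\subset U$ for all $\phi$. By (D1), $\Supp\alpha^\dagger\subset U$ for all $\alpha\in\Gamma$. As $U$ is closed upwards, it contains the support of $\mu'=\mu\mu^\dagger$ for $\mu\succ1$, hence that of $y'$ for all $y\in\K^{\succ1}$. So the support of $R(\alpha^\dagger)=\alpha^\dagger-Q(\alpha^\dagger)'$ is both contained in $U$ and disjoint from it:
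\begin{equation}\label{eq:R}
R(\alpha^\dagger)=0\qquad\text{for all }\alpha\in\Gamma.
\end{equation}
By Lemma \ref{lem:div}, the unique solution of (\ref{eq:comp}) is therefore
\[l(\alpha):=Q(\alpha^\dagger).\]
Applying $Q$ to (D1) gives (L). By (HD1), $l(\alpha)\neq0$ for $\alpha\neq1$, so $l$ is injective. For $\alpha\succ1$ we have $l(\alpha)'=\alpha'/\alpha\prec\alpha'$, which gives (GA) by (HD2).

\sn It remains to look at signs. Let $\alpha\succ1$ and $\phi:=\LF(\alpha)$, so that $\alpha_\phi>0$. By (D1) and (HD3), $\alpha^\dagger-\alpha_\phi\phi^\dagger\prec\phi^\dagger$. By (HD2), $l(\alpha)-\alpha_\phi l(\phi)\prec l(\phi)$. So $l(\alpha)$ has the sign of $\LT(l(\phi))$, which equals $\ai(\phi^\dagger)$ by (\ref{eq:LT}). Thus $l$ preserves the order if and only if (S) holds. If all $\phi'$ are positive, the same estimate of $\alpha^\dagger$ gives $\alpha'>0$ for all $\alpha\succ1$. Then $l(\phi)$ has the sign of $l(\phi)'=\phi^\dagger>0$, by (\ref{eq:LT}).
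\end{demonstration}

We turn to the converse. A subset of $\K$ is \textbf{truncation closed} if it contains, with any $a$, all the series $a_{\succ\tau}:=\sum_{\alpha\succ\tau}a_\alpha\alpha$, $\tau\in\Gamma$.

\begin{coro}\label{coro:converse}
Let $d$ be a Hardy type series derivation on $\K$.
\begin{description}
\item[a)] A compatible pre-logarithmic section exists if and only if $R(\phi^\dagger)=0$ for all $\phi\in\Phi$ and (S) holds. It is then unique, is a series morphism, and satisfies (GA).
\item[b)] Suppose that it exists. Then Conditions 1 and 2 hold if and only if $d(\K^{\succ1})$ is truncation closed. They hold whenever each $\phi'$ has a single term.
\end{description}
\end{coro}

\begin{demonstration}
a) If $l$ is such a section, then $\phi^\dagger=l(\phi)'$ with $0<l(\phi)\in\K^{\succ1}$, whence both conditions. Conversely, if all $R(\phi^\dagger)$ vanish, applying $R$ to (D1) gives (\ref{eq:R}). The preceding proof used Conditions 1 and 2 only to obtain (\ref{eq:R}).

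\sn b) Under Conditions 1 and 2, the argument for (\ref{eq:R}) shows that $d(\K^{\succ1})$ consists of all series with support in $U$, so it is truncation closed. Conversely, let $\tau\in\Supp\phi^\dagger$ and suppose that $(\phi^\dagger)_{\succ\tau}\in d(\K^{\succ1})$. This is trivially so if $\phi'$ has a single term. Then $\phi^\dagger-(\phi^\dagger)_{\succ\tau}$ lies in $d(\K^{\succ1})$ and has leading monomial $\tau$. Hence $\tau\in U$.
\end{demonstration}

\subsection{Examples.}\label{sect:ex}

Take $\Phi=\{\phi_0\succ\phi_1\succ\cdots\}$ and $\Gamma=\mathbf{H}(\Phi)$; one may think of $\phi_n$ as the $n$-th iterated logarithm of $x$. The monomials $\theta_n:=(\phi_0\cdots\phi_n)^{-1}$ decrease strictly. Choose $u_n\asymp1$ from a finite set of series, and put
\[\phi_n^\dagger:=u_n\theta_n,\qquad\text{so that}\qquad\phi_{n+1}'=u_{n+1}\theta_n.\]
The family $(\phi_n^\dagger)$ is summable. So (D1) defines all the $\alpha^\dagger$, with supports in one anti-well-ordered set, and (D2) then defines a series derivation. By \cite[Theorem 4.3, Corollary 4.4]{KM12}, a series derivation is of Hardy type if and only if $\theta^{(\phi)}\prec\theta^{(\psi)}$ and $\LF(\theta^{(\phi)}/\theta^{(\psi)})\prec\psi$ whenever $\phi\prec\psi$. This is clear here, as $\theta^{(\phi_n)}=\theta_n$. We have $\hat\theta=\prod_n\phi_n^{-1}$ and $U=\{\tau\mid\tau\succ\hat\theta\}$.

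\mn 1. \textit{Condition (S) cannot be omitted.} Take $u_n=(-1)^n$. Since $\theta_n\in U$, Conditions 1 and 2 hold. But (\ref{eq:comp}) forces $l(\phi_n)=-\phi_{n+1}<0$, so no compatible pre-logarithmic section exists.

\mn 2. \textit{Conditions 1 and 2 are not necessary.} Take $u_n=u:=1+\phi_0\hat\theta+\phi_0^{-1}$ for all $n$. Then $\phi_{n+1}'=\phi_n^\dagger$, so $l(\prod\phi_n^{r_n})=\sum r_n\phi_{n+1}$ is the unique compatible pre-logarithmic section, and it is a series morphism. Both conditions fail, since
\[\phi_0^\dagger=\phi_0^{-1}+\hat\theta+\phi_0^{-2}\qquad\text{and}\qquad\ai(\phi_0^{-2})=-\phi_0^{-1}\prec1.\]

\mn 3. \textit{Supports and leading terms do not decide existence.} In the second example, replace $u_0$ by $u+\phi_0^{-1}$. Every $\phi_n^\dagger$ keeps its support and its leading term. But now $\phi_0^\dagger=\phi_1'+\phi_0^{-2}$, so $R(\phi_0^\dagger)=\phi_0^{-2}\neq0$, and there is no compatible pre-logarithmic section.

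\section{Derivations on EL-series fields.}\label{sect:EL}

\subsection{The exponential closure.}

Let $l$ be a pre-logarithmic section of $\K$. Let $\Gamma^\sharp=\{e^a\mid a\in\K^{\succ1}\}$ be a multiplicative copy of the ordered group $\K^{\succ1}$, and identify $\alpha\in\Gamma$ with $e^{l(\alpha)}$. The field $\K^\sharp:=\R((\Gamma^\sharp))$ contains $\K$, and $l^\sharp(e^a):=a$ is a pre-logarithmic section extending $l$. The \textbf{EL-series field} $\K^{\rm EL}$ is the union of the tower $\K\subset\K^\sharp\subset\K^{\sharp\sharp}\subset\cdots$, with the union of the pre-logarithms as its logarithm \cite{Kuh00}. Sums in $\K^{\rm EL}$ are taken within a stage of the tower.

\subsection{Extending the derivation.}

The next result is \cite[Theorem 6.2]{KM11}; for fields of transseries, see \cite[Ch.~4]{Sch01}. We make explicit the hypothesis (GA), which is used in the proof in \cite{KM11}. For $d$ of Hardy type it is automatic, since $l(\alpha)'=\alpha'/\alpha\prec\alpha'$ for $\alpha\succ1$.

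\begin{theo}\label{theo:EL}
Let $l$ be a pre-logarithmic section satisfying (GA), and $d$ a compatible strongly linear derivation on $\K$. Then $d$ has a unique extension to a strongly linear derivation on $\K^{\rm EL}$ compatible with the logarithm. The extension is of Hardy type whenever $d$ is.
\end{theo}

The main step is the following lemma. We follow the plan of \cite[Lemma 6.3]{KM11}, and get the decisive estimate by differentiating reciprocals.

\begin{lemma}\label{lem:EL}
Under these hypotheses, the family $(a'e^a)_{a\in A}$ is summable in $\K^\sharp$ for every anti-well-ordered $A\subset\K^{\succ1}$.
\end{lemma}

\begin{demonstration}
Suppose not. Then there are distinct $a_n\in A$ and monomials $\beta_n\in\Supp a_n'$ such that $(\beta_ne^{a_n})$ is constant or strictly increasing. (The $a_n$ can be taken distinct because one support contains only finitely many terms of a strictly increasing sequence.) Every sequence in a chain has a monotone subsequence, so we may assume $a_0>a_1>\cdots$. Then $\beta_0\prec\beta_1\prec\cdots$.

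Pick $\alpha_n\in\Supp a_n$ with $\beta_n\in\Supp\alpha_n'$. By (D2), an anti-well-ordered set contains $\alpha_n$ for only finitely many $n$. So we may assume $1\prec\alpha_0\prec\alpha_1\prec\cdots$. By (D2) again, the series $(1/\alpha_n)'=-\alpha_n'/\alpha_n^2$ form a summable family. Hence $\beta_n/\alpha_n^2$ attains its maximum, say at the index $m$. Choose $n>m$ with $\alpha_n\notin\Supp a_m$. Then $\alpha_n\in\Supp(a_m-a_n)$, while
\[0<a_m-a_n\leq l(\beta_n/\beta_m)\leq l(\alpha_n^2/\alpha_m^2)<2\,l(\alpha_n).\]
So $\alpha_n\preccurlyeq l(\alpha_n)$, contrary to (GA).
\end{demonstration}

\begin{demonstration}[Proof of Theorem \ref{theo:EL}.]
Axiom (GA) passes to $l^\sharp$: for $0<a\in\K^{\succ1}$ we have $l(\LM(a))<a$, that is, $a\prec e^a$. By induction, it is enough to go from $\K$ to $\K^\sharp$. Compatibility and (D2) force
\[\Big(\sum c_ae^a\Big)'=\sum c_a\,a'e^a\qquad(c_a\in\R).\]
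By Lemma \ref{lem:EL}, this formula defines a map satisfying (D2). It extends $d$, because $l(\alpha)'\alpha=\alpha'$. The Leibniz rule holds for monomials, hence for all series, since the map respects sums. Finally $l^\sharp(e^a)'=a'=(e^a)^\dagger$, which is (\ref{eq:comp}).

\sn Now let $d$ be of Hardy type on $\K$. We claim that $0\neq a'e^a\prec b'e^b$ for nonzero $a<b$ in $\K^{\succ1}$. By (HD1), $a',b'\neq0$. If $a\preccurlyeq b$, then $a'\preccurlyeq b'$ and we are done. If $a\succ b$, then $(1/a)'\prec(1/b)'$, so
\[a'/b'\prec a^2/b^2\prec a^2\prec e^{b-a},\]
where the last step holds because $2\,l(\LM(a))\prec a\asymp b-a$ and $b-a>0$. This proves the claim.

With (D2), the claim gives (\ref{eq:LT}) in $\K^\sharp$. Hence (HD2) holds, and so does (HD1), by subtracting the constant term. For (HD3), let $|f|=e^a\succ|g|=e^b\succ1$. By (\ref{eq:LT}), $f^\dagger\asymp a'$ and $g^\dagger\asymp b'$. Since $a>b>0$, we have $a'\succcurlyeq b'$. Moreover $a'\asymp b'$ exactly when $a\asymp b$, that is, when $f$ and $g$ are comparable.
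\end{demonstration}

\begin{remark}
Hypothesis (GA) cannot be dropped. Take $\Phi=\{\phi_0\prec\phi_1\prec\cdots\}$ and $\Gamma=\mathbf{H}(\Phi)$. The monomials $\theta_n=(\phi_0\cdots\phi_n)^{-1}$ still decrease, so $\phi_n^\dagger:=\theta_n$ defines a series derivation as in Section \ref{sect:ex}. It is compatible with the pre-logarithmic section given by $l(\phi_n):=\phi_{n+1}$ and (L). The terms of $\sum_{n\geq1}e^{-\phi_0^n}\in\K^\sharp$ would have derivatives $-n\,e^{(n-1)\phi_1-\phi_0^n}$. These are not summable, since their monomials increase.
\end{remark}

\end{document}
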